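# Exact limits of pulse-controlled spin-bath thermometry with a single probe qubit

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how much information a controlled central spin can extract from a static spin bath. The best pulse protocol proposed for this system converts the probe dynamics into pure dephasing. For a large bath of independent spins, it recovers a fraction $1/e$ of the thermal Fisher information. We show that rotations of the probe alone attain the coarse-grained thermometry bound exactly, for every bath size and any number $k$ of binary readouts, with or without initial correlations. For the large bath, one readout then recovers the fraction $2/\pi$, a gain of $1.73$. We also find the sharp cost of a finite interrogation time. Let $s$ be that time multiplied by the width of the bath field. In the large-bath limit, the optimal Fisher information for the temperature or the coupling strength is its $s\to\infty$ value multiplied by $1-2\pi^2/(3s^2)+o(s^{-2})$, for every fixed $k$. A bare qubit reaches this law, and no protocol with ancillas, feedback and a $k$-bit record exceeds it. A single additional $\pi$ pulse about the magic-angle axis already raises the fraction $1/e$ to almost $1/2$.

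## 1. Introduction

The temperature of an environment can be inferred from the decoherence that it causes in a small probe. The precision after $\nu$ repetitions obeys $\delta x\ge1/\sqrt{\nu F}$, where the Fisher information $F$ is at most the quantum Fisher information (QFI) of the probe [1]. Amjad, Kibria and Mirza [2] recently studied periodic $\pi$ pulses on a tunnelling central spin in an Ising bath. They found that fast pulses about the bias axis remove the tunnelling and raise the QFI. For 50 bath spins at $T=0.3$ their protocol gives about $83$, whereas the bath holds $205$. How much of the remainder is accessible was left undetermined.

Hovhannisyan *et al.* [3] showed that a $d$-level probe cannot outperform the best $d$-bin energy measurement, which is a Lloyd–Max quantiser [4]. Two bins retain $2/\pi$ of the information in a Gaussian energy distribution. Their general construction reaches this bound through a tailored probe–sample interaction. It does not say whether a fixed two-body coupling suffices, or how much time is needed.

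Quantum signal processing (QSP) shapes the response of a qubit to a static field [5]. It has been used to approximate thresholds [6], to design optimal binary classifiers by semidefinite programming [7], and to improve thermometry under Markovian noise [8]. Repeated readout of a probe can resolve a spin-bath field completely [9], and ancillas improve single-qubit estimation with a Gaussian prior [10]. When the measurement record is unrestricted, the finite-time error is governed by the $\pi$-corrected Heisenberg limit [11]. To our knowledge, the corresponding sharp law for a fixed number of readouts has not been given.

Here we optimise over all controls of the model of Ref. [2]. We obtain four results.

(i) Probe rotations attain the $2^k$-outcome bound exactly, in a time below $\pi/g$ per readout, where $g$ is the coupling strength. For one readout of a large independent-spin bath, this time is asymptotically necessary.

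(ii) On the much shorter dephasing time scale, the optimum follows the law stated in the abstract. We prove matching upper and lower bounds.

(iii) The same law governs the estimation of $g$ on that time scale.

(iv) One tilted $\pi$ pulse gives a $36\%$ gain over the protocol of Ref. [2] for a large bath.

Section 2 specifies the initial states and Sec. 3 the controlled dynamics. Section 4 presents the estimation results, and Sec. 5 concludes. The longer proofs are in the appendices.

## 2. Preparation of the initial state

We use both preparations of Ref. [2]. The probe starts in $|{+x}\rangle$, and the bath in one of the states

$$
\rho_E^u\propto e^{-\beta H_E},\qquad \rho_E^c\propto\langle{+x}|e^{-\beta H}|{+x}\rangle ,\qquad \beta=1/T. \tag{1}
$$

The uncorrelated state $u$ is the bath's own Gibbs state. The correlated state $c$ results from projecting the probe out of the joint Gibbs state of the total Hamiltonian $H$. All controls act afterwards. Fisher information is counted per preparation, and controls may be tuned to the nominal parameter values, as is usual in local estimation.

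## 3. The model and its dynamics

With $\hbar=k_B=1$ and $g,\omega>0$, the Hamiltonian is

$$
H=\frac\varepsilon2\sigma_z+\frac\Delta2\sigma_x+\frac g2\sigma_zM+H_E,\qquad H_E=\frac\omega2M+\chi B . \tag{2}
$$

Here $M=\sum_{i=1}^N\sigma_z^{(i)}$ and $B=\sum_i\sigma_z^{(i)}\sigma_z^{(i+1)}$ on a ring. A bath configuration $e$ is conserved and exerts the static field $b=gM_e$ on the probe. Its weight is [2]

$$
p_e^u\propto e^{-\beta E_e},\qquad p_e^c\propto e^{-\beta E_e}Q_e,\qquad Q_e=\cosh\beta\eta_e-\frac{\Delta}{2\eta_e}\sinh\beta\eta_e , \tag{3}
$$

where $E_e$ is the bath energy and $2\eta_e=\sqrt{(\varepsilon+gM_e)^2+\Delta^2}$. We write $p(M)$ for the distribution of the magnetisation and $\langle\cdot\rangle$ for bath averages.

### 3.1 Dynamics under arbitrary control

A *general protocol* applies arbitrary drives, pulses, measurements and feedback to the probe and to ancillas that are not coupled to the bath. It lasts at most a time $t$ and outputs a record $y$ with at most $d=2^k$ values. The QFI of a probe measured only at the end belongs to the case $k=1$, because a qubit's QFI is attained by a two-outcome measurement [1].

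Let $q_y(b)$ be the probability of $y$ at field $b$. We call a function *band-limited to $t$* if it is entire, of exponential type at most $t$, and bounded on the real axis. Appendix A shows that, for every general protocol,

$$
q_y\ge0,\qquad \sum_yq_y=1,\qquad q_y\ \text{is band-limited to }t . \tag{4}
$$

### 3.2 Dynamics of a bare qubit with shaped pulses

A *qubit protocol* uses no ancillas. It consists of intervals of pure dephasing, instantaneous rotations, and $k$ projective readouts. Rotations may depend on earlier outcomes.

Pure dephasing is obtained exactly with a constant drive $-\Delta\sigma_x/2$. It is also the limit of the fast $\pi_z$ pulses of Ref. [2]. For pulse spacing $\tau$, the propagator error is at most $t\tau|\Delta(\varepsilon+b)|/4$ (Appendix A).

We use the following known QSP result [5], proved again in Appendix A. Let $f$ be a real trigonometric polynomial of degree at most $n$ with $|f|\le1$. Then $n$ dephasing intervals of length $\tau_0$ and $n+1$ rotations produce $\langle\sigma_z\rangle=f(b\tau_0)$ at every field $b$.

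## 4. Parameter estimation

### 4.1 Fisher information of a protocol

For $x=T$ or $g$, the record carries the information

$$
F_x=\sum_y\frac{(\partial_xP_y)^2}{P_y},\qquad P_y=\langle q_y(gM)\rangle . \tag{5}
$$

Define the score $S(M)=\partial_T\ln p(M)$, so that $\partial_TP_y=\langle Sq_y\rangle$. Completing the square gives

$$
F_T=\langle S^2\rangle-\min_{c_1,\dots,c_d}\sum_y\langle(S-c_y)^2q_y\rangle . \tag{6}
$$

Every general protocol therefore satisfies

$$
F_T\le F_k^\star\equiv\langle S^2\rangle-\min_{c_1,\dots,c_d}\big\langle\min_y(S-c_y)^2\big\rangle . \tag{7}
$$

This is the bound of Ref. [3], applied to the magnetisation.

### 4.2 Estimating the temperature at any bath size

**A qubit protocol of duration $kN\pi/[(N+1)g]$ attains Eq. (7), for all $N$, $T$, $\chi$, $\varepsilon$, $\Delta$ and both preparations.**

To see this, take an optimal set $\{c_y\}$. Give each level $M=2m-N$, $m=0,\dots,N$, the $k$-bit label of a $c_y$ nearest to $S(M)$. Let $v_m=\pm1$ be one chosen bit of the label.

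Set $\tau_0=\pi/[(N+1)g]$. The levels then produce equally spaced phases $\theta_m=g(2m-N)\tau_0$, with spacing $2\pi/(N+1)$. Define

$$
f(\theta)=\sum_{m=0}^Nv_mK(\theta-\theta_m),\qquad K(\theta)=\left[\frac{\sin[(N+1)\theta/2]}{(N+1)\sin(\theta/2)}\right]^2 . \tag{8}
$$

The Fejér kernel $K$ is a nonnegative trigonometric polynomial of degree $N$ with mean $1/(N+1)$. Its $N+1$ translates sum to one, and $K(\theta_m-\theta_{m'})=\delta_{mm'}$. Hence $|f|\le1$ everywhere and $f(\theta_m)=v_m$.

By Sec. 3.2, the qubit reads this bit without error in the time $N\tau_0$. Since $M$ is conserved, $k$ such sequences read the whole label, and Eq. (7) is an equality.

Only $[H_E,M]=0$ was used, so the result also holds with flip-flop interactions in the bath. For $2^k\ge N+1$ it gives all the information $\langle S^2\rangle$, as in bitwise field estimation [9].

For $\chi=0$ and the uncorrelated state, $m$ has a binomial distribution $p_m$ with excitation probability $\bar n=1/(1+e^{\beta\omega})$. The score is $S=\omega(m-N\bar n)/T^2$. Using $\sum_{m>j}(m-N\bar n)p_m=(N-j)\bar np_j$, we obtain

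$$
F_1^\star=\frac{\omega^2}{T^4}\max_{0\le j<N}\frac{[(N-j)\bar n\,p_j]^2}{G_j(1-G_j)},\qquad G_j=\sum_{m\le j}p_m . \tag{9}
$$

At $N=50$, $T=0.3$, $\omega=1$, we have $\bar n\simeq0.034445$ and $p_0,\dots,p_3\simeq0.17332,\ 0.30915,\ 0.27020,\ 0.15423$. These values give the following comparison.

| Protocol | Readouts | $F_T$ |
|---|---|---|
| Ideal $\pi_z$ control, reported in Ref. [2] | 1 | about $83$ |
| Eq. (8), bins $\{0,1\}$, $\{m\ge2\}$ | 1 | $134.6$ |
| Eq. (8), bins $\{0\}$, $\{1\}$, $\{2,3\}$, $\{m\ge4\}$ | 2 | $187.6$ |
| Eq. (8), all levels resolved | 6 | $205.3$ (entire bath) |

The one-readout sequence lasts about $62$ at $g=0.05$, within the window $t\le100$ used in Ref. [2]. At $g=0.01$ it exceeds that window.

For this bath, exact attainment cannot be made much faster. Suppose that every optimal threshold has at least $L$ levels on each side. Appendix B shows that any general protocol attaining $F_1^\star$ needs

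$$
gt\ge\pi\left[1-\frac{\ln(16\pi L^2)}{4L}\right]. \tag{10}
$$

At fixed $T$, $L$ is of order $N$, so the duration of Eq. (8) is asymptotically minimal. Approximate attainment is much cheaper, as we show next.

### 4.3 The optimum at finite interrogation time

Let $N\to\infty$ with the other model parameters fixed, and define

$$
w=g\sqrt{\operatorname{Var}M},\qquad s=wt,\qquad J_x=\frac{(\partial_x\langle b\rangle)^2}{w^2}. \tag{11}
$$

Fixed $s$ corresponds to $t\propto1/(g\sqrt N)$, the dephasing time scale. We assume that $J_x/N$ has a nonzero limit. For $\chi=0$ and the uncorrelated state, $J_T=\langle S^2\rangle$ is the QFI of the entire bath.

Let $Z$ be a standard normal variable with density $\varphi$. Define

$$
\Phi_d(s)=\sup_q\sum_{y=1}^d\frac{(\mathbb E[Zq_y(Z)])^2}{\mathbb E[q_y(Z)]}, \tag{12}
$$

where $q$ obeys Eq. (4) with $t$ replaced by $s$. Also let

$$
C_d=1-\min_{c_1,\dots,c_d}\mathbb E\min_y(Z-c_y)^2 .
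$$

Thus $C_2=2/\pi$, while the tabulated Gaussian quantisers [4] give $C_4\simeq0.88$, $C_8\simeq0.97$ and $C_{16}\simeq0.99$.

Write $F_x^{\rm gen}$ and $F_x^{\rm qubit}$ for the suprema over the two protocol classes at $t=s/w$. **For each fixed $d=2^k$, both preparations, any $\chi$, and $x=T$ or $g$,**

$$
\Phi_d(s)-o(s^{-2})\le\liminf_{N\to\infty}\frac{F_x^{\rm qubit}}{J_x}\le\limsup_{N\to\infty}\frac{F_x^{\rm gen}}{J_x}\le\Phi_d(s), \tag{13}
$$

**and, as $s\to\infty$,**

$$
\boxed{\ \Phi_d(s)=C_d\left[1-\frac{2\pi^2}{3s^2}+o(s^{-2})\right].\ } \tag{14}
$$

For $k=1$ the $o(s^{-2})$ term in Eq. (13) is absent, so the bare qubit is optimal at every $s$. Appendices C–E contain the proofs.

The optimal edge between two bins is built from

$$
\kappa_n(\xi)=\frac{\sin^2\pi\xi}{2\pi^2(\xi-n)^2(\xi-n-1)^2},\qquad V=\sum_{n\ge0}\kappa_n-\sum_{n<0}\kappa_n . \tag{15}
$$

Here $V$ is Vaaler's approximation to the sign function [12], and $\kappa_n$ has the shape of the optimal phase-estimation kernel [11].

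Sharpening each of the $k$ readouts separately would divide the available time among them. Instead, the first readout uses nearly all the time to measure the *parity* of the bin index, which sharpens every edge at once. Bins of equal parity are well separated, so the remaining readouts take a vanishing fraction of the time. This is why a bare qubit matches every ancilla-assisted protocol at order $s^{-2}$.

For one readout, the response $V(sZ/2\pi)$ also gives a bound without a remainder (Appendix D):

$$
\Phi_2(s)\ge\frac2\pi\left(1-\frac{\pi^2}{3s^2}\right)^2,\qquad s\ge\frac{\pi}{\sqrt3}. \tag{16}
$$

At $s=10$ this already exceeds $93\%$ of $2/\pi$.

The constant $2\pi^2/3$ differs from the constant $\pi^2$ for an unrestricted record [11]. There is no conflict, because Eq. (14) holds at fixed $k$, where the quantisation loss $1-C_d$ remains.

### 4.4 Comparison with periodic pulses, and a one-pulse improvement

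For $\chi=0$ and the uncorrelated state, the ideal $\pi_z$ protocol has [2]

$$
\frac{F_T^{\rm id}}{J_T}=\frac{N(1-u^2)}{r^4}\left[\frac{u^2\sin^4gt}{r^{-2N}-1}+r^{2N}\sin^2gt\cos^2gt\right].
$$

Here $u=\tanh(\beta\omega/2)$, $r^2=1-\mu/N$ and $\mu=N(1-u^2)\sin^2gt$. Since $r\ge u$ and $r^2\le e^{-\mu/N}$, for $N>2$ we have

$$
\frac{F_T^{\rm id}}{J_T}\le\mu e^{-\mu(1-2/N)}+\frac{\mu^2}{Nu^2(1-u^2)(e^\mu-1)}\le\frac1e+O(N^{-1}). \tag{17}
$$

This holds at all times, including revivals, and $1/e$ is approached at $\mu=1$. Optimal control therefore gains a factor approaching $2e/\pi\simeq1.73$ with the same single readout. Two and three readouts give factors of about $2.40$ and $2.62$.

About half of the one-readout improvement needs only one additional pulse:

1. Rotate the probe to the Bloch vector $(1,0,\sqrt2)/\sqrt3$.
2. Let it dephase for a time $2t/3$.
3. Apply a $\pi$ pulse about the magic-angle axis $(\sqrt2,0,1)/\sqrt3$.
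4. Let it dephase for a time $t/3$, and measure $\sigma_x$.

Choose the known phase offsets so that the two precession angles are $2\theta$ and $\theta$, where $\theta=(b-\langle b\rangle)t/3-\pi/2$. These offsets only change the azimuths of the preparation and the measurement.

After the pulse, the transverse Bloch components are $a_x=(4+\cos2\theta)/(3\sqrt3)$ and $a_y=-\sin2\theta/\sqrt3$. The final signal is

$$
f=a_x\cos\theta-a_y\sin\theta=\frac{6\sin(sz/3)+\sin(sz)}{3\sqrt3},\qquad z=\frac{b-\langle b\rangle}{w}. \tag{18}
$$

Using $\mathbb E f(Z)=0$ and $\mathbb E[Z\sin\lambda Z]=\lambda e^{-\lambda^2/2}$, we find

$$
\lim_{N\to\infty}\frac{F_x}{J_x}=\frac{s^2}{27}\left(2e^{-s^2/18}+e^{-s^2/2}\right)^2 . \tag{19}
$$

At $s=3$ this equals $0.4995$, compared with $1/e\simeq0.3679$.

### 4.5 Estimating the probe–bath coupling strength

Equations (13), (14) and (19) apply equally to $g$. For the uncorrelated state, $J_g=\langle M\rangle^2/w^2$.

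On the dephasing time scale, the protocol of Ref. [2] has the response $\sin(sz+\phi)$, where $\phi$ is the readout phase. Its limiting information is

$$
\frac{F_g}{J_g}\to\frac{s^2e^{-s^2}\cos^2\phi}{1-e^{-s^2}\sin^2\phi}\le s^2e^{-s^2}\le\frac1e .
$$

The gains of Sec. 4.4 therefore carry over.

This statement concerns times well before the first revival. At $gt=\pi,2\pi,\dots$, the closed form of Ref. [2] for the uncorrelated state with $\chi=0$ approaches $t^2\langle M^2\rangle$. That value is already maximal, by convexity of the QFI.

## 5. Conclusion

The fixed Ising coupling of a central spin is enough to attain the coarse-grained thermometry bound. Shaped pulses reach it exactly at any bath size, and they increase the large-bath, one-readout information of periodic $\pi_z$ control by the factor $2e/\pi$. A finite interrogation time costs the fraction $2\pi^2/(3s^2)$ to leading order, for any fixed number of readouts. Ancillas cannot reduce this cost.

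These gains are per bath preparation and use longer sequences than the periodic protocol. They matter when preparing or rethermalising the bath is the slow step. We assumed ideal pulses and readouts, no other decoherence, and a calibrated coupling when estimating $T$. Equation (14) takes $N\to\infty$ before $s\to\infty$. We have no closed form for $\Phi_d(s)$ at intermediate $s$.

## Data availability

No simulations or experiments were performed. Numerical values are evaluations of the displayed formulas or are quoted from Refs. [2,4].

## Appendix A. Response functions and pulse synthesis

We use standard facts about band-limited functions [13]. If $f$ is band-limited to $t$ and $|f|\le1$ on the real axis, then $|f(b)|\le e^{t|\operatorname{Im}b|}$, and $|f'|\le t$ on the real axis. This class is compact under locally uniform convergence, which also implies convergence of derivatives.

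*Proof of Eq. (4).* Purify all measurements and feedback. At fixed $b$ the final state $\Psi(b)$ is entire in $b$. For complex $b$, the only non-Hermitian term in the generator is $i(\operatorname{Im}b)\sigma_z/2$, so $\|\Psi(b)\|^2\le e^{t|\operatorname{Im}b|}$. With $\Pi_y$ the projector onto record $y$, the function $q_y(b)=\langle\Psi(\bar b)|\Pi_y|\Psi(b)\rangle$ is entire and obeys the same bound.

*Fast pulses.* Two $\pi_z$ periods give $-e^{-i\tau H_-}e^{-i\tau H_+}$, where $H_\pm=[(\varepsilon+b)\sigma_z\pm\Delta\sigma_x]/2$. This differs from pure dephasing by at most $\tau^2\|[H_-,H_+]\|/2=\tau^2|\Delta(\varepsilon+b)|/2$. Summing over $t/2\tau$ pairs gives the bound in Sec. 3.2.

*Synthesis.* Put $\zeta=e^{ib\tau_0}$. Up to a global phase and a known rotation, one dephasing interval acts as $\operatorname{diag}(1,\zeta)$. The Fejér–Riesz theorem gives polynomials $A_\pm$ of degree at most $n$ with $|A_\pm(\zeta)|^2=(1\pm f)/2$.

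The vector $v=(A_+,A_-)^{\mathsf T}=\sum_jv_j\zeta^j$ has unit norm for $|\zeta|=1$. For $n\ge1$, the coefficient of $\zeta^n$ in its squared norm gives $v_0^\dagger v_n=0$. Choose a unitary $U$ with $U^\dagger v_0\propto(1,0)^{\mathsf T}$ and $U^\dagger v_n\propto(0,1)^{\mathsf T}$. Then $\operatorname{diag}(1,\zeta^{-1})U^\dagger v$ is a unit-vector polynomial of degree at most $n-1$. Iterating determines all the rotations.

*Nonperiodic responses.* Let $f$ be band-limited to $s$ with $|f|\le1$. Its Levitan polynomial [13] is

$$
f_\Lambda(z)=\sum_{n\in\mathbb Z}f(z+n\Lambda)\left[\frac{\sin\pi(z/\Lambda+n)}{\pi(z/\Lambda+n)}\right]^2 .
$$

The weights sum to one, so $|f_\Lambda|\le1$. By Poisson summation, $f_\Lambda$ is a trigonometric polynomial with frequencies at most $s+2\pi/\Lambda$. It tends to $f$ locally uniformly as $\Lambda\to\infty$, and a dilation tending to the identity restores the bandwidth $s$. Thus $f((b-\langle b\rangle)/w)$ can be approximated locally uniformly by one qubit readout of duration at most $s/w$.

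## Appendix B. Time needed for the exact optimum

Equality in Eq. (7) forces each level to be assigned to a nearest centroid $c_y$. No level can lie midway between the two centroids. Otherwise, reassigning it would preserve the cost in Eq. (6) at fixed $c$ but move a centroid, and minimising again would strictly lower the cost.

Measure $M$ from the midpoint of the two levels next to the threshold. Then $f=q_2-q_1$ is band-limited to $\gamma=gt$, satisfies $|f|\le1$, and equals $\operatorname{sgn}\xi$ at $\xi=\pm1,\pm3,\dots,\pm(2L-1)$.

The derivative $f'$ vanishes at these $2L$ points. By Rolle's theorem it also vanishes between consecutive points on the same side. The mean value theorem gives $\xi_0\in(-1,1)$ with $f'(\xi_0)=1$.

Pair the zeros on opposite sides and use $(l-\xi_0)(l+\xi_0)\le l^2$. The product of the distances from $\xi_0$ to these $4L-2$ zeros is then at most $[(2L-1)!!]^4$. Since $|f'(\xi)|\le\gamma e^{\gamma|\operatorname{Im}\xi|}$, Jensen's formula on the circle of radius $2L$ about $\xi_0$ gives

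$$
(4L-2)\ln2L-4\ln(2L-1)!!\le\ln\gamma+\frac{4\gamma L}{\pi}.
$$

Stirling's bound $(2L-1)!!\le\sqrt2(2L/e)^L$ makes the left side at least $4L-2\ln4L$. This proves Eq. (10) for $\gamma\le\pi$, and it is trivial otherwise.

Finally, an outcome of probability $P$ contributes at most $\langle S^2q_y\rangle\le\sqrt{\langle S^4\rangle P}$ to $F_T$. The complementary outcome contributes $P/(1-P)$ times as much. Since $\langle S^4\rangle=O(N^2)$ and $F_1^\star$ is of order $N$, optimal thresholds lie within $O(\sqrt N)$ of the mean. Hence $L$ is of order $N$.

## Appendix C. The large-bath limit

Define

$$
Z_N=\frac{b-\langle b\rangle}{w},\qquad X_N=\frac{\partial_x\ln p_e}{\sqrt N},\qquad Y_N=\delta_{xg}\frac{M}{w\sqrt N}.
$$

We first show that $(Z_N,X_N)$ has a centred Gaussian limit with bounded fourth moments, and that the bounded variable $Y_N$ tends to a constant $y_0$.

*Uncorrelated state.* The partition function is $\Lambda_+^N+\Lambda_-^N$, where

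$$
\Lambda_\pm=e^{-\beta\chi}\cosh\frac{\beta\omega}2\pm\sqrt{e^{-2\beta\chi}\sinh^2\frac{\beta\omega}2+e^{2\beta\chi}} .
$$

The eigenvalues are analytic near real parameter values, and $|\Lambda_-|<\Lambda_+$. All joint cumulants of $(M,B)$, divided by $N$, therefore converge. In particular, $\operatorname{Var}M/N$ has a positive limit. The score is affine in $(M,B)$, so the claims follow.

*Correlated state.* Replacing $Q_e$ by $Q_e^0=\tfrac12e^{-\beta(\varepsilon+gM_e)/2}$ gives a thermal ring with splitting $\omega+g$. For sufficiently small fixed $\delta>0$, that ring has $M\le-\delta N$ except with exponentially small probability. On this set, $\ln(Q_e/Q_e^0)$ and its $T$ and $g$ derivatives are $O(1/N)$.

Elsewhere we use

$$
Q_e\le e^{\beta|\Delta|/2}\left(e^{-\beta(\varepsilon+gM_e)/2}+e^{\beta(\varepsilon+gM_e)/2}\right).
$$

The second term describes a ring with splitting $\omega-g$. Its total weight is exponentially smaller, because $\Lambda_+$ increases strictly with the modulus of the splitting. The exceptional set thus has exponentially small probability under $p^c$ too. Scores are $O(N)$ everywhere, so the limits are those of the thermal ring with splitting $\omega+g$.

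*Convergence of the Fisher information.* Express the responses as functions of $z=(b-\langle b\rangle)/w$, with $\langle b\rangle$ and $w$ frozen at their nominal values. They are band-limited to $s$, and

$$
\frac{\partial_xP_y}{\sqrt N}=\langle X_Nq_y(Z_N)\rangle+\langle Y_Nq_y'(Z_N)\rangle . \tag{C1}
$$

For any sequence of protocols, pass to a subsequence along which the responses converge locally uniformly. Let $x_0=\lim\langle X_NZ_N\rangle$. Gaussian regression and the identity $\mathbb Eq'(Z)=\mathbb E[Zq(Z)]$ show that Eq. (C1) tends to $(x_0+y_0)\mathbb E[Zq_y]$. Likewise, $J_x/N\to(x_0+y_0)^2$. Each outcome with a nonzero limiting response therefore contributes its term in Eq. (12).

An outcome whose response tends to zero contributes nothing. Indeed, Cauchy–Schwarz bounds its contribution to $F_x/N$ by

$$
2\langle X_N^2q_y\rangle+2\langle Y_N^2q_y'^2/q_y\rangle .
$$

The first term vanishes by uniform integrability. For the second, suppose $q\ge0$ and $|q''|\le\delta$ on $[z-1,z+1]$. Taylor's formula with step $\pm\sqrt{q(z)/(q(z)+\delta)}$ gives $q'(z)^2\le\frac94q(z)[q(z)+\delta]$. Thus $q_y'^2/q_y$ is bounded by $\frac94(1+s^2)$ and tends to zero locally uniformly, so this term vanishes too.

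This proves the upper bound in Eq. (13). Conversely, fixed responses achieve their value in Eq. (12) as $N\to\infty$. For $k=1$, Appendix A approximates every admissible response, so the qubit reaches $\Phi_2(s)$. Appendix E treats general $k$.

## Appendix D. The optimal edge

For real $f$ band-limited to $2\pi$ with $|f|\le1$, we claim that

$$
I[f]\equiv\int_{-\infty}^{\infty}\big(|\xi|-\xi f(\xi)\big)\,d\xi\ \ge\ I[V]=\frac16 . \tag{D1}
$$

The proof uses the quadrature method of Beurling–Selberg theory [12].

The partial fraction expansion

$$
\frac1{\xi^2(\xi-1)^2}=\frac1{\xi^2}+\frac1{(\xi-1)^2}+\frac2\xi-\frac2{\xi-1}
$$

and the identity $\sum_n(\xi-n)^{-2}=\pi^2/\sin^2\pi\xi$ give $\sum_n\kappa_n=1$. Any sum $\sum_n\pm\kappa_n$ is therefore bounded by one and band-limited to $2\pi$. Moreover,

$$
\sum_{|n+1/2-\xi|>R}\kappa_n(\xi)=O(R^{-3})\quad\text{uniformly in }\xi . \tag{D2}
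$$

At an integer $l$, only $\kappa_{l-1}(l)=\kappa_l(l)=1/2$ are nonzero. Hence $V$ is odd, $V(l)=\operatorname{sgn}l$, and $V-\operatorname{sgn}=O(|\xi|^{-3})$.

If $I[f]$ is finite, then $\xi[V(\xi)-f(\xi)]$ is integrable and of exponential type at most $2\pi$. Its Fourier transform vanishes at frequencies of modulus at least $2\pi$. Poisson summation gives

$$
I[f]-I[V]=\sum_{l\in\mathbb Z}\big(|l|-lf(l)\big)\ge0 .
$$

To evaluate $I[V]$, use $1-V(\xi)=2\sum_{m\ge1}\kappa_0(\xi+m)$. Writing $\{\xi\}$ for the fractional part,

$$
I[V]=4\int_1^\infty\kappa_0(\xi)\sum_{1\le m\le\xi}(\xi-m)\,d\xi
=\int_{-\infty}^\infty\kappa_0(\xi)\big[\xi(\xi-1)+\{\xi\}(1-\{\xi\})\big]d\xi .
$$

In the last step, the sum equals half the square bracket. The final integrand is symmetric under $\xi\to1-\xi$ and vanishes on $[0,1]$.

The first term is proportional to $\int\sin^2\pi\xi\,[(\xi-1)^{-1}-\xi^{-1}]\,d\xi$, which is zero by a unit shift. Since $\sum_n\kappa_n=1$, the second equals $\int_0^1\xi(1-\xi)\,d\xi=1/6$. This proves Eq. (D1).

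With $h=2\pi/s$ and $\varphi\le\varphi(0)$, it follows that

$$
\mathbb E[ZV(Z/h)]\ge\mathbb E|Z|-\varphi(0)\frac{h^2}6=\sqrt{\frac2\pi}\left(1-\frac{\pi^2}{3s^2}\right).
$$

Since $\mathbb EV(Z/h)=0$, squaring gives Eq. (16).

## Appendix E. The finite-time law

### E.1 An exact decomposition

As in Eq. (6), the objective in Eq. (12) equals $1-\min_c\mathcal D(q,c)$, where

$$
\mathcal D(q,c)=\sum_y\mathbb E[(Z-c_y)^2q_y(Z)] .
$$

Order the $c_y$ increasingly, and define

$$
a_j=\frac{c_j+c_{j+1}}2,\qquad f_j=\sum_{y>j}q_y-\sum_{y\le j}q_y,\qquad D(c)=\mathbb E\min_y(Z-c_y)^2 .
$$

Telescoping the identity $(z-c_{j+1})^2-(z-c_j)^2=-2(c_{j+1}-c_j)(z-a_j)$ gives

$$
\mathcal D(q,c)=D(c)+\sum_{j=1}^{d-1}(c_{j+1}-c_j)\,\mathbb E\big[|Z-a_j|-(Z-a_j)f_j(Z)\big]. \tag{E1}
$$

Each integrand in the sum is nonnegative.

The minimum $D_d=1-C_d$ of $D(c)$ decreases strictly with $d$, since splitting a bin lowers it. At a minimiser, the $c_j$ are distinct and equal the conditional means of the bins $(a_{j-1},a_j)$, where $a_0=-\infty$ and $a_d=\infty$ [4]. Summation by parts then yields

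$$
\sum_{j=1}^{d-1}(c_{j+1}-c_j)\varphi(a_j)=\sum_{j=1}^dc_j^2\Pr(a_{j-1}<Z<a_j)=C_d . \tag{E2}
$$

This identity makes the relative correction in Eq. (14) independent of $d$.

### E.2 Attainment by a bare qubit

Fix a minimiser $c$ and a tolerance $0<\alpha<1/2$. Consider the numbers $s'$ for which every $a_js'/2\pi$ is within $\alpha$ of an integer. By Bohr's theorem on almost periods [14], they meet every interval of some fixed length. For large $s$ we can therefore choose one with

$$
s-ks^{3/4}\le s'\le s-(k-1)s^{3/4}.
$$

Put $h=2\pi/s'$. Let $a_j'=a_j+\alpha_jh$ be the multiple of $h$ nearest to $a_j$, so that $|\alpha_j|\le\alpha$.

We first define an ideal label $Y$. Given $z$, draw $n$ with probability $\kappa_n(z/h)$. Let $Y$ be the index of the bin $(a_{j-1}',a_j')$ containing $(n+1/2)h$. For this label, $f_j(z)=V((z-a_j')/h)$. The $j$th expectation in Eq. (E1) becomes

$$
h^2\int\big[|\xi+\alpha_j|-(\xi+\alpha_j)V(\xi)\big]\varphi(a_j'+h\xi)\,d\xi
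=h^2\varphi(a_j)\left(\frac16+\alpha_j^2\right)+o(h^2).
$$

Here we used dominated convergence, Eq. (D1), the oddness of $V$, and $\int[|\xi+\alpha_j|-(\xi+\alpha_j)\operatorname{sgn}\xi]\,d\xi=\alpha_j^2$. By Eq. (E2), the ideal label has

$$
\mathcal D\le D_d+C_dh^2\left(\frac16+\alpha^2\right)+o(h^2). \tag{E3}
$$

We now reproduce $Y$ with $k$ readouts. The first returns the parity of $Y$. Its response has the form $\sum_n\pm\kappa_n(z/h)$ and is band-limited to $s'$.

Given that parity, cut the real line at those $c_i$, $1<i<d$, whose indices have the opposite parity. This leaves $2^{k-1}$ intervals. Each contains one bin of the observed parity, at a positive distance from all cuts.

Each of the remaining $k-1$ readouts asks for one binary digit of the interval index. It uses the response $\sum_n\pm\kappa_n(z/h_1)$, with $h_1=2\pi s^{-3/4}$ and the sign set by that digit at $(n+1/2)h_1$. The total bandwidth is $s'+(k-1)s^{3/4}\le s$.

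Choose a fixed $\delta>0$ smaller than one third of all the distances between these bins and cuts. By Eq. (D2), $z$ lies within $\delta$ of bin $Y$ except with probability $O(s^{-3})$. In that case $z$ lies in the correct interval, at least $\delta$ from the cuts. Each later digit is then wrong with probability $O(s^{-9/4})$. Both estimates are uniform in $z$.

Changing the label changes $(z-c_y)^2$ by $O(1+|z|)$. The decoded label therefore satisfies Eq. (E3) with an additional error $O(s^{-9/4})=o(s^{-2})$. By Appendix A, the qubit approximates all these readouts within the total time $s/w$.

Let $s\to\infty$ and then $\alpha\to0$. Since $h^2/6=2\pi^2/(3s^2)+o(s^{-2})$, qubit protocols achieve the right side of Eq. (14).

### E.3 No protocol does better

Take any sequence $s\to\infty$, and choose responses within $o(s^{-2})$ of the supremum in Eq. (12). Let $c^{(s)}$ be their ordered centroids, chosen arbitrarily for empty outcomes.

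By Eq. (E1) and Sec. E.2, $D(c^{(s)})\to D_d$. No centroid can escape to infinity, because Fatou's lemma would then give $\liminf D(c^{(s)})\ge D_{d-1}>D_d$. Along a subsequence, $c^{(s)}$ therefore converges to a minimiser $c$.

Put $h=2\pi/s$. The functions $\xi\mapsto f_j(a_j^{(s)}+h\xi)$ are bounded by one and band-limited to $2\pi$. Along a further subsequence they converge locally uniformly to functions of the same class. Fatou's lemma and Eq. (D1) give

$$
\liminf h^{-2}\,\mathbb E\big[|Z-a_j^{(s)}|-(Z-a_j^{(s)})f_j(Z)\big]\ge\frac{\varphi(a_j)}6 .
$$

Insert this into Eq. (E1), and use $D(c^{(s)})\ge D_d$ and Eq. (E2). We obtain

$$
1-\Phi_d(s)\ge1-C_d+\frac{2\pi^2C_d}{3s^2}-o(s^{-2}).
$$

Every sequence has such a subsequence, so the bound holds as $s\to\infty$. Together with Sec. E.2 and Appendix C, it proves Eqs. (13) and (14).
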